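# A short proof of the spectral gap theorem for weakly Kähler hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the spectral gap and non-vanishing theorem of Bei, Diverio, Eyssidieux and Trapani. It uses no Monge–Ampère equation, no resolution of singularities and no index theorem. It also proves more: no modification of the manifold is needed, and the cohomology class need only be big, not nef.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Kähler manifold of dimension $m\ge1$. A class in $H^{1,1}(M,\mathbb R)$ is *big* if it contains a closed current $T\ge\varepsilon\omega$ for some $\varepsilon>0$. Following [BDET], $M$ is *weakly Kähler hyperbolic* if some big and nef class has a smooth representative whose lift to the universal cover has a smooth bounded primitive. If the class is Kähler, this is Gromov's Kähler hyperbolicity [Gro].

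Write $\Delta_{p,q}$ for the $\bar\partial$-Laplacian on $L^2$ forms of type $(p,q)$. The main theorem of [BDET] is the following.

> **Theorem A of [BDET].** If $M$ is weakly Kähler hyperbolic, there are a modification $M'\to M$ and a Kähler form on $M'$ such that, on the universal cover of $M'$, zero is not in the spectrum of $\Delta_{p,0}$ for $p<m$, while $\Delta_{m,0}$ has closed range and infinite-dimensional kernel.

We prove a stronger statement. It gives Theorem A with $M'=M$ and with any Kähler form.

**Theorem 1.** *Let $\pi\colon X\to M$ be a connected covering, with the metric $\pi^*\omega$. Let $\mu$ be a smooth closed real $(1,1)$-form on $M$ whose class is big. Suppose that $\pi^*\mu=d\alpha$ for a smooth bounded $1$-form $\alpha$. Then there is $c>0$ such that, on $X$:*

*(a) $\sigma(\Delta_{p,0})\subset[c,\infty)$ for $0\le p\le m-1$;*

*(b) $\sigma(\Delta_{m,0})\subset\{0\}\cup[c,\infty)$, so $\Delta_{m,0}$ has closed range;*

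*(c) $\ker\Delta_{m,0}$, the space of $L^2$ holomorphic $m$-forms, is infinite-dimensional.*

### Previous results

Gromov [Gro] treated Kähler classes. He proved the gap by Stokes' formula. He proved the non-vanishing by the Vafa–Witten twisting trick and an $L^2$-index theorem for central extensions of the deck group. Eyssidieux [Eys] treated semi-Kähler hyperbolic surfaces.

The proof of Theorem A in [BDET] has four steps.

1. Resolve the singularities of a Kähler current, which produces $M'$.
2. Solve a degenerating family of Monge–Ampère equations on $M'$. This uses the theorems of Yau and of Boucksom–Eyssidieux–Guedj–Zeriahi, and uniform estimates of all orders away from a divisor.
3. Show that low-energy forms do not concentrate near that divisor, and run Gromov's argument with error terms.
4. Apply the twisted $L^2$-index theorem.

Pan's extension to vector bundles [Pan] follows the same route.

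For big and nef classes, [BDET, Corollary 3.8] transfers (b) and (c) from $M'$ back to $M$. Part (a) on $M$ itself is obtained there for $p=0$, and is stated when $\mu$ is semipositive and positive almost everywhere. The general case is asked in [BDET, Question 3.7].

Chen and Wu [CW] recently proved that a complete Kähler manifold whose Kähler form has a bounded primitive carries an infinite-dimensional space of $L^2$ holomorphic top forms. This contains (c) for Kähler classes, with no group action, and we claim no novelty in that case. Their hypothesis cannot hold on $X$ if $X$ contains a compact curve, as it does after a blow-up. We do not use their theorem.

### What is new

The main contribution is the proof, which rests on two observations.

* **The gap.** Gromov's argument can be applied directly to the singular current $T$. Its primitive may be unbounded, but it is dominated by an $L^1$ function on $M$, and for low-energy forms that is enough. This replaces steps 1–3.
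* **The non-vanishing.** We consider spaces $H_s$, $s\ge0$, of twisted holomorphic $m$-forms that are square integrable for a singular weight, with $H_0=\ker\Delta_{m,0}$. For small $\delta$, orthogonal projections give injections $\cdots\to H_{2\delta}\to H_\delta\to H_0$, while $\dim H_s\to\infty$. This replaces step 4.

As a result, Theorem 1 answers [BDET, Question 3.7], removes the nefness assumption, and allows coverings that are not Galois.

Several ingredients are borrowed. The Stokes argument and the twisting line bundles are Gromov's. Local elliptic estimates are applied to a spectral subspace in [BDET, Lemma 3.4]. Deng and Wang [DW], following Jost and Zuo [JZ], pair a positive current with the form $\Theta$ used below; they treat holomorphic forms and assume a pointwise growth bound on the primitive. Prescribing jets by a logarithmic weight is the classical Hörmander–Bombieri method.

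Sections 2–4 prove Theorem 1. Section 5 recovers the geometric Theorems B and C of [BDET].

## 2. Notation and standard tools

Objects on $M$ and their lifts to $X$ are denoted by the same letters. We put $dV=\omega^m/m!$, and $\|\cdot\|$ is the $L^2$ norm on $X$. The letter $C$ denotes constants that may change from line to line.

Taking real parts, we may assume that $\alpha$ is real. By the $\partial\bar\partial$-lemma, a Kähler current in $[\mu]$ has the form $\mu+i\partial\bar\partial\varphi$. Here $\varphi$ is quasi-psh on $M$, that is, locally the sum of a plurisubharmonic function and a smooth function. In particular it is bounded above. After multiplying $\mu,\alpha,\varphi$ by a positive constant and subtracting a constant from $\varphi$, we have

$$T:=\mu+i\partial\bar\partial\varphi\ge\omega,\qquad \varphi\le0. \tag{1}$$

Besides interior elliptic regularity, the proof uses three standard facts.

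**(F1) Complete Kähler manifolds** [Dem2, Chapters VI and VIII]. There are smooth compactly supported functions $0\le\chi_j\uparrow1$ on $X$ with $|d\chi_j|\le1/j$. The $\bar\partial$-Laplacian $\Delta$ is self-adjoint on $\{u\in L^2:\Delta u\in L^2\}$. Its quadratic form is $\|\bar\partial u\|^2+\|\bar\partial^*u\|^2$, defined on all $u\in L^2$ for which this is finite. Since $2\Delta$ is the Hodge Laplacian, $\Delta$ commutes with $d$, $\bar\partial$ and the Hodge star, and $\|du\|^2\le2\langle\Delta u,u\rangle$ on its domain.

**(F2) Quasi-psh functions.** The first derivatives of $\varphi$ are locally integrable, by the Riesz representation formula. If $\varphi(x)>-\infty$ and $s>0$, then $e^{-s\varphi}$ is integrable near $x$ [Hör, Theorem 4.4.5].

**(F3) The Hörmander–Demailly estimate** [Dem1, Théorème 5.1]. Let $L$ be a Hermitian holomorphic line bundle on a complete Kähler $m$-fold $(X,\omega)$, with real curvature form $\theta$. Let $w$ be quasi-psh, with $\theta+i\partial\bar\partial w\ge\kappa\omega$ for a constant $\kappa>0$. Then every $\bar\partial$-closed $L$-valued $(m,1)$-form $u$ with $\int_X|u|^2e^{-w}dV<\infty$ can be written as $u=\bar\partial v$, with

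$$\kappa\int_X|v|^2e^{-w}\,dV\le\int_X|u|^2e^{-w}\,dV.$$

Fact (F3) is used only for part (c).

## 3. The spectral gap

**Lemma 2.** *Let $0\le b\in L^1(M)$. There is a constant $C$ such that every smooth form $u$ on $X$ satisfies*

$$\int_Xb\,|u|^2\,dV\le C\left(\|u\|^2+\|\Delta^mu\|^2\right).$$

*Proof.* Cover $M$ by finitely many balls $B$, each relatively compact in an evenly covered ball $B'$. The operator $\Delta^m$ is elliptic of order $2m$, and $W^{2m,2}$ embeds in $C^0$ in real dimension $2m$. So on each sheet $\tilde B\subset\tilde B'$ over $B\subset B'$,

$$\sup_{\tilde B}|u|^2\le C\int_{\tilde B'}\left(|u|^2+|\Delta^mu|^2\right)dV.$$

The constant is the same on all sheets, because they are isometric copies of $B'$. Multiply by $\int_Bb\,dV$, then sum over the disjoint sheets and over the finitely many balls. ∎

**Proof of (a).** On $X$ we have $T=d\beta$, where $\beta=\alpha+i\bar\partial\varphi$. By (F2),

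$$|\beta|\le b:=\sup_X|\alpha|+|\bar\partial\varphi|,\qquad b\in L^1(M).$$

Let $p<m$ and $0<\lambda\le1$. Suppose that the spectral subspace of $\Delta_{p,0}$ for $[0,\lambda]$ contains a form $\eta$ with $\|\eta\|=1$. Then $\|\Delta^k\eta\|\le\lambda^k$ for all $k\ge0$. Hence $\eta$ is smooth, and (F1) gives

$$\|\Delta^kd\eta\|^2=\|d\Delta^k\eta\|^2\le2\langle\Delta^{k+1}\eta,\Delta^k\eta\rangle\le2\lambda.$$

Applying Lemma 2 to $\eta$ and to $d\eta$, we get

$$\int_Xb\,|\eta|^2\,dV\le C,\qquad\int_Xb\,|d\eta|^2\,dV\le C\lambda. \tag{2}$$

Here and below $C$ is independent of $\eta$ and $\lambda$. Put

$$\Theta=\frac{i^{p^2}}{(m-p)!}\,\eta\wedge\bar\eta\wedge\omega^{m-p-1}.$$

Then $\omega\wedge\Theta=|\eta|^2dV$, $|\Theta|\le C|\eta|^2$ and $|d\Theta|\le C|\eta|\,|d\eta|$. The $(m-1,m-1)$-form $\Theta$ is positive, since

$$i\xi\wedge\bar\xi\wedge\Theta=\frac{|\xi\wedge\eta|^2}{m-p}\,dV$$

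for every $(1,0)$-covector $\xi$. Testing the inequality of currents $\omega\le d\beta$ against $\chi_j\Theta$ therefore gives

$$\int_X\chi_j|\eta|^2\,dV\le\int_X\beta\wedge d(\chi_j\Theta)\le C\int_Xb\left(|\eta|\,|d\eta|+\frac1j|\eta|^2\right)dV.$$

Let $j\to\infty$. By (2) and the Cauchy–Schwarz inequality, $1\le C\sqrt\lambda$. So the spectral subspace for $[0,\lambda]$ is zero whenever $\lambda<c:=\min(1,C^{-2})$. ∎

**Proof of (b).** The Hodge star identifies $\Delta_{m-1,0}$ with $\Delta_{m,1}$, so $\Delta_{m,1}\ge c$. Let $f$ be in the domain of $\Delta_{m,0}^2$. Then $\bar\partial f$ and $\Delta\bar\partial f=\bar\partial\Delta f$ are in $L^2$, and

$$c\,\langle\Delta f,f\rangle=c\,\|\bar\partial f\|^2\le\langle\Delta\bar\partial f,\bar\partial f\rangle=\|\bar\partial^*\bar\partial f\|^2=\|\Delta f\|^2.$$

By the spectral theorem, $c\lambda\le\lambda^2$ for every $\lambda\in\sigma(\Delta_{m,0})$. ∎

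## 4. Non-vanishing

Put $a=-i\alpha^{0,1}$ and $A=\sup_X|a|$. Since $d\alpha$ has type $(1,1)$, we have $\bar\partial a=0$. For real $s$, let $L_s$ be the trivial Hermitian line bundle on $X$, with the holomorphic structure

$$\bar\partial_s=\bar\partial+s\,a\wedge\cdot\,.$$

Locally $a=\bar\partial g$, and $e^{-sg}$ is a holomorphic frame of $L_s$. The curvature form of $L_s$ is therefore

$$s\,i\partial\bar\partial(g+\bar g)=s\left(\partial\alpha^{0,1}+\bar\partial\alpha^{1,0}\right)=s\mu.$$

For $s\ge0$, put $\|u\|_s^2=\int_X|u|^2e^{-s\varphi}dV$. Let $L^2_s$ be the Hilbert space of $(m,0)$-forms $f$ with $\|f\|_s<\infty$, and consider its closed subspace

$$H_s=\{f\in L^2_s:\bar\partial_sf=0\}.$$

By (F1), $H_0=\ker\Delta_{m,0}$. Part (c) follows at once from the next two lemmas.

**Lemma 3.** *Choose $\delta>0$ with $A^2\delta^2<\min(c,\delta)$. Then $\dim H_0\ge\dim H_\delta\ge\dim H_{2\delta}\ge\cdots$.*

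*Proof.* Let $t\in\{0,\delta,2\delta,\dots\}$. Since $\varphi\le0$, we have $H_{t+\delta}\subset L^2_t$. We show that the orthogonal projection $L^2_t\to H_t$ is injective on $H_{t+\delta}$.

Let $f\in H_{t+\delta}$ be orthogonal to $H_t$ in $L^2_t$. We have $\bar\partial_tf=-\delta\,a\wedge f$, so

$$\|\bar\partial_tf\|_t^2\le A^2\delta^2\,\|f\|_t^2. \tag{3}$$

We claim that also

$$\|\bar\partial_tf\|_t^2\ge\min(c,\delta)\,\|f\|_t^2. \tag{4}$$

For $t=0$, this follows from (b) and (F1). For $t\ge\delta$, apply (F3) to $L_t$ with $w=t\varphi$. By (1) we may take $\kappa=t$. We obtain $v$ with

$$\bar\partial_tv=\bar\partial_tf,\qquad t\,\|v\|_t^2\le\|\bar\partial_tf\|_t^2.$$

The form $v-f$ lies in $H_t$, so it is orthogonal to $f$. Hence $\|f\|_t\le\|v\|_t$, which proves (4).

By the choice of $\delta$, (3) and (4) force $f=0$. ∎

**Lemma 4.** *For every integer $N\ge0$, we have $\dim H_s>N$ for all sufficiently large $s$.*

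*Proof.* Choose $x\in X$ with $\varphi(x)>-\infty$ and a coordinate ball $\{|z|<1\}$ centred at $x$. Let $0\le\chi\le1$ be smooth, compactly supported in this ball, and equal to $1$ near $x$. The function

$$\psi=(m+N)\,\chi\log|z|^2,$$

extended by zero, satisfies $\psi\le0$ and $i\partial\bar\partial\psi\ge-C_N\omega$ for some constant $C_N$. Fix $s\ge C_N+1$. By (1), fact (F3) applies to $L_s$ with $w=s\varphi+\psi$ and $\kappa=1$.

Take any germ at $x$ of an $(m,0)$-form killed by $\bar\partial_s$. By (F2), we can cut it off to get a smooth form $h$ with that germ, compactly supported in an open set on which $e^{-s\varphi}$ is integrable. Since $\bar\partial_sh$ vanishes near $x$, it is square integrable against $e^{-w}$. So there is $v$ with

$$\bar\partial_sv=\bar\partial_sh,\qquad\int_X|v|^2e^{-s\varphi-\psi}\,dV<\infty.$$

As $\psi\le0$, we have $h-v\in H_s$. As $\varphi\le0$, the function $|v|^2|z|^{-2(m+N)}$ is integrable near $x$. There $v$ is a holomorphic section of $K_X\otimes L_s$, so it vanishes at $x$ to order greater than $N$.

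Thus $h-v$ has the same $N$-jet at $x$ as $h$. So $H_s$ surjects onto the space of $N$-jets of $K_X\otimes L_s$ at $x$, which has dimension $\binom{m+N}{m}>N$. ∎

This completes the proof of Theorem 1.

## 5. The geometric consequences

The following corollary contains Theorems B and C of [BDET]. Parts (i) and (ii) again need no nefness.

We use one further fact [Bou, Theorem 3.17]. The function $\varphi$ in (1) can be chosen so that $\{\varphi=-\infty\}$ is the non-Kähler locus $E_{nK}([\mu])$. This is a proper analytic subset of $M$, and it is empty if $[\mu]$ is Kähler.

**Corollary 5.** *Under the hypotheses of Theorem 1:*

*(i) $M$ is projective and of general type;*

*(ii) every non-constant holomorphic map $\mathbb C\to M$ has image in $E_{nK}([\mu])$;*

*(iii) if $[\mu]$ is Kähler, then $M$ is Kobayashi hyperbolic and all its subvarieties are of general type.*

*Proof.* Pulling back $\alpha$, we may assume that $X$ is the universal cover.

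(i) Fix $\varepsilon>0$ with $2\varepsilon A<\sqrt c$. We have $\Delta_{m,1}\ge c$, and pointwise $|a\wedge u|^2+|(a\wedge)^*u|^2=|a|^2|u|^2$. So compactly supported $(m,1)$-forms satisfy

$$\left(\|\bar\partial_{-\varepsilon}u\|^2+\|\bar\partial_{-\varepsilon}^*u\|^2\right)^{1/2}\ge(\sqrt c-\varepsilon A)\,\|u\|.$$

By (c), there is a nonzero $f\in H_0$. The usual duality argument on a complete manifold [Dem2, VIII, §§1–3] turns this estimate into a solution of $\bar\partial_{-\varepsilon}v=\bar\partial_{-\varepsilon}f=-\varepsilon a\wedge f$ with

$$\|v\|\le\frac{\varepsilon A}{\sqrt c-\varepsilon A}\,\|f\|<\|f\|.$$

Hence the space $H$ of $L^2$ holomorphic sections of $K_X\otimes L_{-\varepsilon}$ contains $f-v\ne0$. Let $B=\sum_j|f_j|^2$ be its Bergman function, where $(f_j)$ is any orthonormal basis of $H$.

For a deck transformation $\gamma$, the form $\gamma^*\alpha-\alpha$ is closed, so it equals $du_\gamma$ for a real function $u_\gamma$. The map $F\mapsto e^{i\varepsilon u_\gamma}\gamma^*F$ is a unitary automorphism of $H$. Therefore $B$ descends to $M$.

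Let $\rho$ be the curvature form of $K_M$. The logarithm of a sum of squared moduli of holomorphic functions is plurisubharmonic, so $\rho-\varepsilon\mu+i\partial\bar\partial\log B\ge0$. Adding $\varepsilon T$ gives

$$\rho+i\partial\bar\partial(\log B+\varepsilon\varphi)\ge\varepsilon\omega.$$

A line bundle whose Chern class contains a Kähler current is big [JS]. So $M$ is of general type. Being Kähler and Moishezon, it is projective by Moishezon's theorem.

(ii) As in [BDET], this is Ahlfors' length–area argument. Suppose that $f\colon\mathbb C\to M$ is non-constant and, after a translation, that $\varphi(f(0))>-\infty$. Put

$$S(\tau)=\int_{-\infty}^\tau dr\int_{|z|<e^r}f^*\omega.$$

By (1), $S$ is at most the sum of the corresponding integrals of $i\partial\bar\partial(\varphi\circ f)$ and of $f^*\mu$. The first is bounded above, by Jensen's formula and $\varphi\le0$.

For the second, lift $f$ to $X$. Stokes' formula bounds $\int_{|z|<e^r}f^*\mu$ by a constant times the length of the curve $f|_{\{|z|=e^r\}}$. By Cauchy–Schwarz, this length is at most $C\sqrt{S''(r)}$. Thus, for $\tau\ge0$,

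$$S(\tau)\le C+C\int_0^\tau\sqrt{S''(r)}\,dr\le C+C\sqrt{\tau S'(\tau)}.$$

Since $S\to\infty$, we get $S'/S^2\ge1/(C\tau)$ for large $\tau$. The left side is integrable at infinity and the right side is not, a contradiction.

(iii) By (ii), $M$ contains no entire curve, so it is Kobayashi hyperbolic by Brody's theorem. We may take $\mu$ to be a Kähler form.

Let $\nu\colon Y\to M$ be a projective desingularization of a positive-dimensional irreducible subvariety. The form $\nu^*\mu$ is semipositive and has positive top self-intersection, so its class is big [DP, Theorem 0.5]. The lift of $\nu$ to the universal covers has bounded differential, so it pulls $\alpha$ back to a bounded primitive. Now (i) applies to $Y$. ∎

## References

[BDET] F. Bei, S. Diverio, P. Eyssidieux, S. Trapani, *Weakly Kähler hyperbolic manifolds and the Green–Griffiths–Lang conjecture*, J. reine angew. Math. 807 (2024); arXiv:2204.04096.

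[Bou] S. Boucksom, *Divisorial Zariski decompositions on compact complex manifolds*, Ann. Sci. École Norm. Sup. 37 (2004), 45–76.

[CW] B.-Y. Chen, J. Wu, *Infinite-dimensionality of Bergman spaces on complete $d$-bounded Kähler manifolds*, arXiv:2610.05205.

[Dem1] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982), 457–511.

[Dem2] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004), 1247–1274.

[DW] Y. Deng, B. Wang, *$L^2$-vanishing theorem and a conjecture of Kollár*, arXiv:2409.11399.

[Eys] P. Eyssidieux, *La caractéristique d'Euler du complexe de Gauss–Manin*, J. reine angew. Math. 490 (1997), 155–212.

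[Gro] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991), 263–292.

[Hör] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[JS] S. Ji, B. Shiffman, *Properties of compact complex manifolds carrying closed positive currents*, J. Geom. Anal. 3 (1993), 37–61.

[JZ] J. Jost, K. Zuo, *Vanishing theorems for $L^2$-cohomology on infinite coverings of compact Kähler manifolds and applications in algebraic geometry*, Comm. Anal. Geom. 8 (2000), 1–30.

[Pan] C. Pan, *Remarks on weakly $p$-Kähler hyperbolic manifolds*, arXiv:2411.09872.
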